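\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=24mm,vmargin=28mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\soc{\operatorname{soc}}
\newcommand\tr{\operatorname{tr}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Mp{\mathrm{Mp}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SO{\mathrm{SO}}
\newcommand\Sp{\mathrm{Sp}}
\newcommand\A{\mathbb{A}}
\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cE{\mathcal{E}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fb{\mathfrak{b}}
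\newcommand\fc{\mathfrak{c}}
\newcommand\fj{\mathfrak{j}}
\newcommand\bI{\mathbf{I}}

\title{The multiplicity formula for $\Mp_{2n}$ beyond the discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the multiplicity formula for the metaplectic group from the discrete spectrum to the space of all automorphic forms. For $\Mp_4$, we find every irreducible subrepresentation of this space and show that each occurs exactly once.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Gan and Ichino \cite{GI18} decomposed the genuine discrete spectrum of the metaplectic group $\Mp_{2n}$ into near equivalence classes $L^2_\phi$ indexed by elliptic $A$-parameters $\phi$. Each class is described by a multiplicity formula
\begin{equation}\label{eq:disc}
 L^2_\phi \cong \bigoplus_{\Delta^*\eta=\tilde\epsilon_\phi} \pi_\eta .
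\end{equation}
This is due to Waldspurger \cite{W80,W91} for $n=1$, to Gan and Ichino for tempered $\phi$ \cite{GI18} and for $n=2$ \cite[Theorem 2.1]{GI21}, and to W.-W.~Li \cite{LiA} in general. The theorem of \cite{GI21} also says that the discrete spectrum of $\Mp_4$ is multiplicity-free. J.~Chen \cite{Chen} has since shown that Li's $p$-adic packets are multiplicity-free.

Here we replace the discrete spectrum by the space $\cA(\Mp_{2n})$ of \emph{all} genuine automorphic forms, and we ask for $\dim\Hom(\pi,\cA(\Mp_{2n}))$, where $\pi$ is any irreducible representation, unitary or not. This number was shown to equal the discrete multiplicity for tempered elliptic parameters in \cite[Proposition 4.1]{GI18}, and for two nontempered elliptic families in \cite[Lemma 10.3, Remark 10.4]{GI21}. We treat all parameters, including those with repeated or nonunitary summands. Theorem \ref{t:main} contains the following statements.
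\begin{itemize}
\item For every $n$, the sign condition in \eqref{eq:disc} governs the irreducible subrepresentations of $\cA(\Mp_{2n})$ whenever no symplectic summand of $\phi$ has even multiplicity.
\item Without this assumption the condition is sufficient but need not be necessary. For tempered $\phi$ and every $n$, we find the exact condition.
\item For $n=2$, we obtain the formula for all parameters, and we prove multiplicity one in the whole space $\cA(\Mp_4)$.
\end{itemize}
When $n\ge3$, $\phi$ is nontempered and a symplectic summand has even multiplicity, we obtain explicit upper and lower bounds and an exact formula that is less explicit (Propositions \ref{p:hecke} and \ref{p:criterion}). We do not prove multiplicity one for nontempered parameters when $n\ge3$.

Several of the ideas are borrowed. The use of exponents at an unramified place comes from \cite{GI18,GI21}. Proposition \ref{p:bottom} is the metaplectic analog of the lowest step of Franke's filtration \cite{Fr}; we prove it directly, since \cite{Fr} concerns linear groups. Section \ref{s:signs} follows Arthur's comparison of trace formulas \cite[Chapter 4]{Ar}. The representations violating the sign condition are realized by derivatives of Eisenstein series, which generalize Kudla's incoherent series \cite{Ku}. Like \cite{GI18,GI21,LiA}, we rely on Arthur's classification for split odd orthogonal groups, and thus on the twisted weighted fundamental lemma.

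\subsection*{Notation}
Throughout, $F$ is a number field with ad\`ele ring $\A$, and $\psi$ is a fixed nontrivial character of $\A/F$. Representations of metaplectic groups are genuine, and at archimedean places we use $(\mathfrak g,K)$-modules. Irreducible representations are admissible, and $\soc V$ is the sum of the irreducible subrepresentations of $V$. We write $\tau_1\times\dots\times\tau_l\rtimes\pi$ for normalized parabolic induction, defined using $\psi$ as in \cite[\S3.3]{GI21}. For an irreducible representation $\tau$ of a general linear group, $e(\tau)$ is the real number for which $\tau|\cdot|^{-e(\tau)}$ has unitary central character. The irreducible representation of $\SL_2(\C)$ of dimension $d$ is denoted by $S_d$.

We place the roots of $\Sp_{2n}$ in the Euclidean space $\R^n$. The dominant cone is $C=\{y_1\ge\dots\ge y_n\ge0\}$. A vector is called \emph{negative} if it is a combination of simple roots with coefficients $\le0$.

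\section{The multiplicity formula}

This section introduces the parameters and packets, and then states the main result.

\subsection{Parameters}
A \emph{simple parameter} is a symbol $\xi=\tau\boxtimes S_d$, where $\tau$ is an irreducible cuspidal automorphic representation of $\GL_k(\A)$, not necessarily unitary. Put $\dim\tau=k$, $\dim\xi=kd$, $e(\xi)=e(\tau)$ and $\xi^\vee=\tau^\vee\boxtimes S_d$. To $\xi$ are attached the segment
\[
 [\xi]=\{\tau|\cdot|^{(1-d)/2},\tau|\cdot|^{(3-d)/2},\dots,\tau|\cdot|^{(d-1)/2}\}
\]
and the essentially discrete automorphic representation $\rho_\xi$ of $\GL_{kd}(\A)$ with this cuspidal support \cite{MW89}. A self-dual $\xi$ is \emph{symplectic} if $\tau$ is symplectic and $d$ is odd, or if $\tau$ is orthogonal and $d$ is even. Otherwise it is \emph{orthogonal}.

A \emph{parameter} for $\Mp_{2n}$ is a formal sum $\phi$ of simple parameters, of total dimension $2n$, which is stable under duality and contains each orthogonal summand with even multiplicity. It is an \emph{$A$-parameter} if $e(\xi)=0$ for all its summands, and it is \emph{tempered} if moreover $d=1$ for all of them. It is \emph{elliptic} if its summands are symplectic and distinct. We always write
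\begin{equation}\label{eq:phi}
 \phi=\phi_0\oplus\bigoplus_{j=1}^l(\xi_j\oplus\xi_j^\vee),\qquad e(\xi_1)\ge\dots\ge e(\xi_l)\ge0,
\end{equation}
with $\phi_0$ elliptic. We arrange that equal $\xi_j$ are adjacent and that $\xi_i=\xi_j^\vee$ only if $\xi_j$ is self-dual. Put $\rho_j=\rho_{\xi_j}$.

The \emph{support} of $\phi$ is the sum of its segments, as a multiset. It defines a Satake parameter in $\Sp_{2n}(\C)$ at almost every place, hence a near equivalence class. By \cite{JS}, this class determines the support. Put
\[
 \|\phi\|^2=\sum_{j=1}^l\dim\xi_j\cdot e(\xi_j)^2.
\]
We call $\phi$ \emph{open} if $\|\phi\|$ is minimal among the parameters with the same support. Every $A$-parameter is open. Each support belongs to exactly one open parameter (Lemma \ref{l:open}).

Let $\Sigma_\phi$ be the set of distinct symplectic summands of $\phi$, and let $E_\phi\subset\Sigma_\phi$ consist of those of even multiplicity. Put $S_\phi=\bigoplus_{\xi\in\Sigma_\phi}(\Z/2\Z)a_\xi$. For $\xi=\tau\boxtimes S_d\in\Sigma_\phi$, set
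\begin{equation}\label{eq:eps}
 \tilde\epsilon_\phi(a_\xi)=\epsilon(\tfrac12,\tau)^d\prod_{\tau'\boxtimes S_{d'}}\epsilon(\tfrac12,\tau\times\tau')^{\min(d,d')},
\end{equation}
where the product runs over the summands of $\phi_0$ other than $\xi$. This product is the value of Arthur's character $\epsilon_\phi$. So for elliptic $\phi$, we recover the character $\tilde\epsilon_\phi$ of \cite{GI21,LiA}.

\subsection{Local packets}
Suppose first that $\phi$ is an $A$-parameter. For each place $v$, let $S_{\phi_v}$ be the component group of the centralizer of $\phi_v$ in $\Sp_{2n}(\C)$. For each character $\eta_v$ of $S_{\phi_v}$, Li \cite{LiA} defines a finite sum of irreducible characters of $\Mp_{2n}(F_v)$ by endoscopic transfer. Let $\pi_{\eta_v}$ be the semisimple representation with this character. At almost all places the packet has exactly one unramified constituent, and its label is trivial. For tempered $\phi$, the $\pi_{\eta_v}$ are irreducible and distinct, and they form the $L$-packet of $\phi_v$ \cite{GI18,Luo}. For $n\le2$, Li's packets agree with those of Waldspurger and of Gan--Ichino.

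For general $\phi$, let $k$ be the number of $j$ with $e(\xi_j)>0$, and let $\phi^u$ be the $A$-parameter formed by the summands with $e(\xi)=0$. Then $S_\phi=S_{\phi^u}$. We write $\pi^u_{\eta_v}$ for the representations attached to $\phi^u$, and we put
\[
 \pi_{\eta_v}=\rho_{1,v}\times\dots\times\rho_{k,v}\rtimes\pi^u_{\eta_v}.
\]
For a continuous character $\eta=\bigotimes_v\eta_v$ of $\prod_vS_{\phi^u_v}$, let $\Delta^*\eta$ be its pullback to $S_\phi$, and put
\[
 \pi_\eta=\bigotimes_v\pi_{\eta_v},\qquad
 J(\eta)=\{\xi\in\Sigma_\phi\mid\Delta^*\eta(a_\xi)\ne\tilde\epsilon_\phi(a_\xi)\}.
\]
The sign condition in \eqref{eq:disc} says that $J(\eta)=\emptyset$. Note that $\soc\pi_\eta=\pi_\eta$ for $A$-parameters.

Now let $\phi$ be tempered. We call a subset $J\subset E_\phi$ \emph{obstructed} if there are a place $v$ and an irreducible symplectic constituent $\varsigma$ of $\phi_v$ such that
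\begin{itemize}
\item $\varsigma$ occurs at most once in $\xi_v$ for each $\xi\in J$;
\item $\varsigma$ does not occur in $\xi_v$ for any summand $\xi\notin J$ of $\phi$.
\end{itemize}
The empty set is never obstructed.

\subsection{Statement of the main theorem}
For an open parameter $\phi$, let $\cA_\phi$ be the sum of the irreducible subrepresentations of $\cA(\Mp_{2n})$ in the near equivalence class of $\phi$.

\begin{thm}\label{t:main}
We have $\soc\cA(\Mp_{2n})=\bigoplus_\phi\cA_\phi$, where $\phi$ runs over the open parameters.
\begin{enumerate}
\item For every open $\phi$, there are embeddings
\[
 \bigoplus_{J(\eta)=\emptyset}\soc\pi_\eta\hookrightarrow\cA_\phi\hookrightarrow\bigoplus_{J(\eta)\subset E_\phi}\soc\pi_\eta.
\]
In particular, if $E_\phi=\emptyset$, then
\begin{equation}\label{eq:main}
 \cA_\phi\cong\bigoplus_{\Delta^*\eta=\tilde\epsilon_\phi}\soc\pi_\eta.
\end{equation}
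\item If $\phi$ is tempered, then $\cA_\phi\cong\bigoplus_\eta\pi_\eta$, where the sum is over all $\eta$ for which $J(\eta)$ is an unobstructed subset of $E_\phi$. In particular, $\cA_\phi$ is multiplicity-free.
\item If $n=2$, then \eqref{eq:main} holds for all open $\phi$ outside one family. The exceptions are $\phi=2(\tau\boxtimes S_1)$, where $\tau$ is a cuspidal representation of $\mathrm{PGL}_2(\A)$ that has root number $-1$ and no square-integrable local component. For these, the right side of \eqref{eq:main} is zero, while $\cA_\phi$ is the irreducible representation $\tau\rtimes1$. Moreover,
\[
 \dim\Hom(\pi,\cA(\Mp_4))\le1
\]
for every irreducible genuine representation $\pi$ of $\Mp_4(\A)$.
\end{enumerate}
\end{thm}

For elliptic $\phi$, the theorem shows that $\cA_\phi$ is the space of automorphic forms in $L^2_\phi$. The exceptional family in (3) is nonempty: for $F=\mathbb Q$, one can take $\tau$ generated by an odd Hecke--Maass cusp form of level one. The decomposition and (1) are proved in \S\ref{s:proof}, and (2) and (3) in \S\S\ref{s:temp} and \ref{s:rank2}.

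\section{Open parameters}

We show that only open parameters can give rise to irreducible subrepresentations.

\subsection{Segments}
Recall that two segments are \emph{linked} if their union is a segment different from both. A multiset is a sum of pairwise unlinked segments in exactly one way \cite{Ze}.

\begin{lem}\label{l:open}
There is exactly one open parameter with a given support. If two of its segments are linked, then they are dual to each other and have multiplicity one.
\end{lem}

\begin{proof}
Summing with multiplicities, we have
\begin{equation}\label{eq:norm}
 \sum_{\tau\in\operatorname{supp}\phi}\dim\tau\cdot e(\tau)^2=2\|\phi\|^2+\frac1{12}\sum_{\tau\boxtimes S_d\subset\phi}\dim\tau\cdot(d^3-d).
\end{equation}
So we have to maximize the last sum. It increases when two linked segments are replaced by their union and intersection. We can treat each line $\tau|\cdot|^{\Z}$ separately, together with its dual. If the line is not self-dual, or if its self-dual segments are symplectic, then the pairwise unlinked family is allowed in a parameter, and it is the only maximizer.

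On any other line, the segments of $\phi$ fall into pairs $\{D,D^\vee\}$. In a maximizer, segments from different pairs are unlinked, since otherwise we could apply the replacement to them and to their duals. This proves the second assertion.

Suppose that $D$ and $D^\vee$ are linked. A segment linked to neither of them contains their union, or lies in their intersection, or neither meets nor is adjacent to one of them. In the last case it is neither self-dual nor linked to its dual. It follows that if we replace every linked pair by $D\cup D^\vee$ and $D\cap D^\vee$, we obtain the pairwise unlinked family. It also follows that we recover the original family by pairing off the self-dual segments of the new one in order of decreasing length, with an empty segment at the end if needed. This proves uniqueness.
\end{proof}

\subsection{Unramified components}

\begin{lem}\label{l:unram}
Let $\phi=\phi_0\oplus\bigoplus_j(\xi_j\oplus\xi_j^\vee)$ with $\phi_0$ elliptic and $e(\xi_1)\ge\dots\ge e(\xi_l)\ge0$, and let $\pi_0\subset L^2_{\phi_0}$ be irreducible. If $\rho_1\times\dots\times\rho_l\rtimes\pi_0$ has an irreducible subrepresentation $\pi$, then $\phi$ is open.
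\end{lem}

\begin{proof}
Take a place $v$ of odd residual characteristic at which all data are unramified. Consider local parameters $\varphi$ that are sums of terms $\chi\boxtimes S_d$ with $\chi$ an unramified character. Define their support, their norm and the part $\varphi^u$ as in the global case. Put
\[
 I(\varphi)=\chi_1\circ\det\times\dots\times\chi_t\circ\det\rtimes\pi(\varphi^u).
\]
Here the $\chi_i\boxtimes S_{d_i}$ are the summands with $e(\chi_i)>0$, in order of decreasing $e(\chi_i)$, and $\pi(\varphi^u)$ is the unramified representation with the support of $\varphi^u$. We use two facts from \cite{CG}. The exponents of $\pi(\varphi^u)$ along the Borel subgroup are negative, and every irreducible unramified representation is isomorphic to some $I(\varphi)$.

Suppose that an irreducible unramified representation $\pi'$ embeds in an induced representation whose inducing datum has real central exponent $c\in C$. Let $\varphi'$ be any local parameter with the support of $\pi'$. We claim that
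\begin{equation}\label{eq:ineq}
 \|c\|\le\|\varphi'\|.
\end{equation}
By Frobenius reciprocity, $\pi'$ has an exponent $\mu$ with $\langle c,\mu\rangle=\|c\|^2$. Also, $\pi'$ is a subquotient of $I(\varphi')$. The geometric lemma therefore gives $\mu=wc'+\nu$, where $w$ is in the Weyl group, $\|c'\|=\|\varphi'\|$ and $\nu$ is negative. So $\|c\|^2\le\langle c,wc'\rangle$, which proves the claim.

By \cite{JS}, the Satake characters of a unitary cuspidal representation satisfy $|e(\chi)|<\frac12$. The centers of linked segments differ by at least $1$. Hence the segments of $\phi_{0,v}$ are pairwise unlinked, and $\phi_{0,v}$ is the only local parameter of minimal norm with its support. By \eqref{eq:ineq}, we get $\pi_{0,v}\cong I(\phi_{0,v})$. Thus $\pi_v$ embeds in
\[
 \chi_1\circ\det\times\dots\times\chi_t\circ\det\rtimes\pi(\phi_{0,v}^u),
\]
where now $e(\chi_i)>-\frac12$ for all $i$, and $e(\chi_j)-e(\chi_i)<1$ for $i<j$.

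Adjacent factors with $e(\chi_i)<e(\chi_{i+1})$ are unlinked, so exchanging them does not change the induced representation \cite{Ze}. If $-\frac12<e(\chi_t)<0$, we may also invert $\chi_t$. Indeed, the exponents of its segment lie outside $\frac12\Z$ and those of $\pi(\phi^u_{0,v})$ lie in $\frac12\Z$, so all the rank one intertwining operators involved are isomorphisms. Repeating these moves, we reach $e(\chi_1)\ge\dots\ge e(\chi_t)\ge0$. Then \eqref{eq:ineq} gives $\|\phi_v\|\le\|\phi'_v\|$ for every $\phi'$ with the support of $\phi$. By \eqref{eq:norm} and its local analog, $\|\phi\|^2-\|\phi'\|^2=\|\phi_v\|^2-\|\phi'_v\|^2\le0$.
\end{proof}

\section{Leading terms of automorphic forms}

Here we describe the automorphic forms of smallest growth in a near equivalence class. Our reference is \cite{MW}, which includes covering groups.

\subsection{Notation}
For a standard parabolic subgroup $P=MN$, we have the usual space $\fa_M^*\subset\R^n$ and the map $H_P$ with values in $\fa_M$. The constant term of an automorphic form $f$ decomposes as $f_P=\sum_{c\in\fa_M^*}f_{P,c}$, according to the real parts of the normalized central exponents. By an \emph{exponent} of $f$, we mean the real part of a cuspidal exponent.

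For $\nu\in\R^n$, let $\nu^+$ be the nearest point of $C$. Then $\nu=\nu^+-\sum_\alpha x_\alpha\alpha$, where $x_\alpha\ge0$ and $\alpha$ runs over the simple roots orthogonal to $\nu^+$. For $f\ne0$, let $s(f)$ be the maximum of $\|\nu^+\|$ over the exponents of $f$. We call $(P,c)$ a \emph{leading pair} for $f$ if $c\in C\cap\fa_M^*$, $\|c\|=s(f)$ and $f_{P,c}\ne0$.

\begin{lem}\label{l:lead}
Leading pairs exist. If $(P,c)$ is one, then $\nu-c$ is negative for every exponent $\nu$ of $f_{P,c}$. If moreover $P$ is minimal, then $f_{P,c}$ is a sum of products of polynomials in $H_P$ with elements of spaces $\rho_{\xi_1}\times\dots\times\rho_{\xi_l}\rtimes L^2_{\phi_0}$ of real central exponent $c$. The corresponding parameters have norm $s(f)$.
\end{lem}

\begin{proof}
Let $\nu$ be an exponent along $P_1=M_1N_1$ with $\|\nu^+\|=s(f)$. The roots of $M_1$ are orthogonal to $\nu$, and hence to $\nu^+$. So $\nu^+$ forms a leading pair with the parabolic subgroup defined by the simple roots orthogonal to it.

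Now let $(P,c)$ be leading, and let $\nu$ be an exponent of $f_{P,c}$ along $P_1$. Then $\|c\|^2=\langle\nu,c\rangle\le\langle\nu^+,c\rangle$ and $\|\nu^+\|\le\|c\|$, so $\nu^+=c$. Since $\nu$ projects to $c$ in $\fa_M^*$, only roots of $M$ can have $x_\alpha\ne0$. If $x_\alpha=0$ for a simple root $\alpha$ of $M$ that is not a root of $M_1$, then deleting $\alpha$ gives a smaller leading pair. So for minimal $P$, the square-integrability criterion \cite[I.4.11]{MW} applies on $M$. The discrete spectrum of $M$ is described by \cite{MW89} and \cite[Theorem 1.1]{GI18}.
\end{proof}

\subsection{Eisenstein series}
For $\phi$ as in \eqref{eq:phi}, put
\[
 I_\phi=\rho_1\times\dots\times\rho_l\rtimes L^2_{\phi_0}.
\]
We realize it in the automorphic forms on $N(\A)M(F)\backslash\Mp_{2n}(\A)$, where $P=MN$ is the inducing parabolic subgroup. Its real central exponent $c$ lies in $C$, and $\|c\|=\|\phi\|$. For $\lambda=(\lambda_1,\dots,\lambda_l)\in\fa^*_{M,\C}$ and $x\in I_\phi$, put $x_\lambda=e^{\langle\lambda,H_P\rangle}x$. We have the Eisenstein series $\cE(x,\lambda)$ and the intertwining operators $\cM(w,\lambda)$. They are meromorphic, and they are holomorphic on the unitary axis \cite[VI.2.1]{MW}. If $wc=c$, then $w$ belongs to the Levi subgroup centralizing $c$, so $\cM(w,\lambda)$ is holomorphic at $\lambda=0$.

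\begin{lem}\label{l:eis}
Let $d\ne0$ be a holomorphic function near $0$ such that $d(\lambda)\cE(x,\lambda)$ is holomorphic, and let $f$ be a nonzero Taylor coefficient of this product. Then $s(f)\le\|c\|$. If $c\in\fa^*_{M'}$ and $\dim\fa_{M'}\ge l$, then $f_{P',c}$ is the corresponding Taylor coefficient of
\[
 d(\lambda)\sum_{wMw^{-1}=M',\ wc=c}(\cM(w,\lambda)x)_{w\lambda}.
\]
\end{lem}

\begin{proof}
Compute constant terms by the Bruhat decomposition, as in \cite[II.1.7]{MW}. At $\lambda=0$, the exponents have the form $w(c+\nu)$, where $c+\nu$ is an exponent of $x$ and $w$ keeps the positive roots of $M$ positive. So $w\nu$ is negative, which gives $s(f)\le\|c\|$. Suppose that $w(c+\nu)$ projects to $c$ in $\fa_{M'}^*$. Pairing with $c$, we get $wc=c$, and then $w\nu$ projects to zero. By the strict inequalities of the square-integrability criterion for $\nu$, this forces $wMw^{-1}\subset M'$.
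\end{proof}

The lemma and its proof also apply to Eisenstein series on Levi subgroups.

Let $\cP$ be the space of polynomial functions on $\fa_M$. The ring $\cO=\C[[\lambda_1,\dots,\lambda_l]]$ acts on $\cP$ by differentiation. We identify $x\otimes p\in I_\phi\otimes\cP$ with the function $p(H_P)x=p(\partial_\lambda)x_\lambda|_{\lambda=0}$. Then $I_\phi\otimes\cP$ is a representation of $\Mp_{2n}(\A)$, and this action commutes with $\cO$. It is filtered by degree, and each graded piece is a sum of copies of $I_\phi$.

Let $W$ be the stabilizer of the inducing datum of $I_\phi$ in the Weyl group of $M$. It is generated by the transpositions of $\lambda_i,\lambda_j$ with $\xi_i=\xi_j$ and the sign changes of the $\lambda_j$ with $\xi_j$ self-dual. It acts on $I_\phi\otimes\cP$ by the $\cO$-semilinear intertwining maps
\[
 \cM(w)(x\otimes p)=p(\partial_\lambda)(\cM(w,\lambda)x)_{w\lambda}\big|_{\lambda=0}.
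\]

\subsection{Structure of $\cB_\phi$}
Let $\phi$ be open. Let $\cB_\phi$ be the space of automorphic forms $f$ that are generalized Hecke eigenforms with the eigenvalues of $\phi$ at almost all places, and that satisfy $f=0$ or $s(f)\le\|\phi\|$.

\begin{prop}\label{p:bottom}
Taking the component of $f_{P,c}$ in $I_\phi\otimes\cP$ defines an isomorphism $\cB_\phi\cong(I_\phi\otimes\cP)^W$.
\end{prop}

\subsection{The Maass--Selberg relation}\label{ss:ms}
Let $G$ be a standard Levi subgroup, possibly the whole group. Let $X$ be the quotient of its ad\`elic cover by $G(F)$ and the split center. Fix a system of Hecke eigenvalues that does not occur in the discrete spectrum of $X$. In this subsection, all spaces lie in the corresponding generalized eigenspaces.

Let $\cT$ be the space of automorphic forms $f$ on $X$ that have negative exponents and satisfy $f_{Q,0}=0$ for all $Q$ of corank at least $2$. For a maximal $Q$, put $t_Q=\langle\varpi_Q,H_Q\rangle$, where $\varpi_Q$ is the fundamental weight scaled to have length one. Let $\cC$ be the space of families $u=(u_Q)_Q$, where $u_Q$ is an exponential polynomial in $t=t_Q$ with imaginary exponents, whose coefficients are induced from square-integrable forms. The square-integrability criterion shows that $\gamma(f)=(f_{Q,0})_Q$ defines an injection $\gamma:\cT\to\cC$.

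The intertwining operators define an involution $\cM$ of $\cC$, which anticommutes with $\partial=d/dt$. By Lemma \ref{l:eis}, derivatives of Eisenstein series show that $(1+\cM)\cC\subset\gamma(\cT)$.

\begin{lem}\label{l:ms}
We have $\cM\gamma(f)=\gamma(f)$ for all $f\in\cT$.
\end{lem}

\begin{proof}
The Casimir operator $\Omega$, suitably normalized, acts on $\cC$ as $\partial^2+\Omega'$. Here $\Omega'$ is a diagonalizable self-adjoint operator on the coefficients. So the eigenvalues of $\Omega$ are real. For eigenvectors $u,u'$ with the same eigenvalue, the Wronskian
\[
 [u,u']=\langle\partial u(t),u'(t)\rangle-\langle u(t),\partial u'(t)\rangle
\]
does not depend on $t$. We first show that it vanishes if $u=\gamma(f)$ and $u'=\gamma(f')$.

Put $h(g)=\max_Q\max_{\delta\in G(F)}t_Q(\delta g)$. This is a proper Lipschitz function on $X$. Let $\kappa_0$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\kappa=\kappa_0(h-T)$. Write $\Omega=\sum_iX_iX^i$ with dual real bases. Since $\gamma$ is injective, $f$ and $f'$ are eigenfunctions of $\Omega$. Integration by parts gives
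\begin{equation}\label{eq:green}
 \sum_i\int_X(X_i\kappa)\bigl(X^if\cdot\overline{f'}-f\cdot\overline{X^if'}\bigr)=0.
\end{equation}

Let $H$ be the Iwasawa coordinate on a Siegel set, and let $\rho_0$ be half the sum of the positive roots. Consider the region where the simple root defining $Q$ is the largest at $H$, and let $H^Q$ be the component of $H$ orthogonal to $\varpi_Q$. By \cite[I.2.10, I.4.1]{MW}, there are $b,k>0$ such that on this region
\[
 |f-f_{Q,0}|\ll e^{\rho_0(H)-b\|H\|},\qquad
 |f_{Q,0}|\ll(1+\|H\|)^ke^{\rho_0(H)-b\|H^Q\|}.
\]
The same estimates hold for $f'$ and for all derivatives. Fix a small $\varepsilon>0$. As $T\to\infty$, we may therefore restrict \eqref{eq:green} to the tubes $\|H^Q\|\le\varepsilon T$, and replace $f,f'$ there by $f_{Q,0},f'_{Q,0}$, with an error $o(1)$.

For large $T$, the maximum defining $h$ on the tube of $Q$ is attained only at $Q$ and at $\delta\in Q(F)$. Hence $h=t_Q$ there, the tubes are disjoint, and each of them, taken modulo $Q(F)$, injects into $X$. The gradient of $t_Q$ acts on constant terms as $\partial$ plus a real constant. So \eqref{eq:green} becomes $\int\kappa_0'(t-T)[u,u']\,dt=o(1)$, and $[u,u']=0$.

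Suppose now that the lemma fails. Since $\gamma(\cT)$ contains all $\cM$-fixed vectors, it contains an $\Omega$-eigenvector $u\ne0$ with $\cM u=-u$. If $u$ is not constant in $t$, take $u'=\partial u$. Then $[u,u']=\|\partial u\|^2-\langle u,\partial^2u\rangle>0$, because the exponents are imaginary. If $u$ is constant, take $u'=\frac12(1+\cM)(tu)$. Then $\partial u'=u$ and $[u,u']=-\|u\|^2$. In both cases $u'$ is an $\cM$-fixed eigenvector with the eigenvalue of $u$, so it lies in $\gamma(\cT)$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{p:bottom}}
Let $f\in\cB_\phi$ be nonzero. By Lemmas \ref{l:open} and \ref{l:lead}, we have $s(f)=\|\phi\|$, and every minimal leading pair has the form $(P',c)$ with $\dim\fa_{M'}=l$. Moreover, each inducing datum occurring in $f_{P',c}$ is conjugate to that of $I_\phi$ under a Weyl element fixing $c$.

Take any $P'$ with $\dim\fa_{M'}=l$ and $c\in\fa^*_{M'}$. Let $\alpha$ be a simple root outside $M'$ that is orthogonal to $c$. Let $Q$ be the parabolic subgroup obtained by adding $\alpha$, and let $G$ be its Levi component. On $G$, the $K$-translates of $f_{Q,c}$ are sums of products of exponential polynomials on $\fa_G$ with forms of the kind considered in \S\ref{ss:ms}. Indeed, a discrete representation of $G$ with the same Hecke eigenvalues would give a second parameter with the support and norm of $\phi$.

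By Lemma \ref{l:ms}, the operator $\cM(s_\alpha)$ of the elementary symmetry $s_\alpha:M'\to M''$ carries $f_{P',c}$ to $f_{P'',c}$. Every Weyl element that fixes $c$ and carries $M$ to a standard Levi subgroup is a product of such symmetries \cite[I.1.8]{MW}. So the component of $f_{P,c}$ in $I_\phi\otimes\cP$ is $W$-invariant and determines all the $f_{P',c}$. In particular, the map in the proposition is injective.

Let $V$ be its image, and let $x\in I_\phi$. By Lemma \ref{l:eis}, all Taylor coefficients of $d(\lambda)\sum_{w\in W}(\cM(w,\lambda)x)_{w\lambda}$ lie in $V$. The $\cO$-module $((I_\phi\otimes\cP)/V)[[\lambda]]$ is torsion-free, so the same holds without the factor $d(\lambda)$. As $x$ varies, these coefficients span $(I_\phi\otimes\cP)^W$. \qed

\section{Hecke eigenforms}

Next we bound the polynomials that can occur in an irreducible subrepresentation. Let $\fj\subset\cO$ be the ideal generated by the $W$-invariants vanishing at $0$. Let $\cH\subset\cP$ be the subspace killed by $\fj$. Since $W$ is a reflection group, $\cH$ is its regular representation.

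\begin{prop}\label{p:hecke}
Every irreducible subrepresentation of $\cA(\Mp_{2n})$ lies in $\cB_\phi$ for some open $\phi$, and
\[
 \cA_\phi\cong\soc\,(I_\phi\otimes\cH)^W.
\]
\end{prop}

\begin{proof}
Let $\pi\subset\cA(\Mp_{2n})$ be irreducible. All nonzero $f\in\pi$ have the same exponents. Choose a minimal leading pair, and take the coefficients of top degree in Lemma \ref{l:lead}. This embeds $\pi$ in an induced representation as in Lemma \ref{l:unram}, with $\|\phi\|=s(f)$. So $\phi$ is open and $\pi\subset\cB_\phi$.

By Proposition \ref{p:bottom}, it remains to show that the annihilator $\fc\subset\cO$ of a nonzero homomorphism $\pi\to I_\phi\otimes\cP$ contains $\fj$. For $m\ge1$, a summand $\xi$ of $\phi$, and $\tau$ in the support of $\phi$, put
\[
 P_{\xi,m}=\sum_{\xi_j=\xi}\lambda_j^m+\sum_{\xi_j^\vee=\xi}(-\lambda_j)^m,\qquad
 Q_{\tau,m}=\sum_{\xi:\ \tau\in[\xi]}P_{\xi,m}.
\]
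Here and below, $\xi$ and $\tau$ are counted without multiplicity. The $P_{\xi,m}$ generate $\fj$.

Let $S$ be a large finite set of places, let $v\notin S$, and let $c_v(\tau)$ be the Satake parameter of $\tau$. The spherical Hecke operator with Satake transform $g\mapsto\tr g^k$ acts on the unramified vectors of $\pi$ by a scalar. Hence
\[
 \sum_\tau\sum_{m\ge1}\tr(c_v(\tau)^k)\frac{(-k\log q_v)^m}{m!}\,Q_{\tau,m}\in\fc\qquad(k\ge1).
\]
The sum is finite modulo $\fc$, since $\cO/\fc$ has finite dimension. Suppose that some $Q_{\tau_0,m}$ is not in $\fc$, and choose such a $\tau_0$ with $e(\tau_0)$ minimal. Multiply by $k^{-1}\tr(c_v(\tau_0^\vee)^k)q_v^{-ks}$ and sum over $v$ and $k$. This gives the identity
\[
 \sum_\tau\sum_{m\ge1}\frac{Q_{\tau,m}}{m!}\Bigl(\frac d{ds}\Bigr)^m\log L^S(s,\tau\times\tau_0^\vee)=0
\]
with values in $\cO/\fc$. At $s=1$, the $L$-function has a pole for $\tau=\tau_0$, and it is holomorphic and nonzero for the other $\tau$ that contribute \cite{JS,Sh}. This is impossible. So all $Q_{\tau,m}$ lie in $\fc$.

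We now prove that $P_{\xi,m}\in\fc$ by descending induction on the length of $[\xi]$, using Lemma \ref{l:open}. It is enough to find $\tau\in[\xi]$ such that every segment of $\phi$ containing $\tau$ contains $[\xi]$. If $[\xi]$ is linked to its dual, take the element $\tau$ of $[\xi]\smallsetminus[\xi^\vee]$ adjacent to $[\xi^\vee]$. Every other segment containing this $\tau$ contains $[\xi]\cup[\xi^\vee]$. If $[\xi]$ is not linked to its dual, take any $\tau\in[\xi]$ that lies in no smaller segment.

If there is no such $\tau$, then the maximal smaller segments cover $[\xi]$, and consecutive ones are linked. So $[\xi]=[\xi']\cup[\xi'^\vee]$ for a linked pair. The element $\tau$ chosen above for $\xi'$ then gives $P_{\xi',m}+P_{\xi,m}\in\fc$ for all $m$. Since $\xi$ is self-dual, $P_{\xi,1}=0$. Since $\xi'$ has multiplicity one, $P_{\xi',m}=P_{\xi',1}^m$. Hence $P_{\xi',m}\in\fc$, and so $P_{\xi,m}\in\fc$.
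\end{proof}

\section{Intertwining operators}\label{s:signs}

We now compute the action of $W$ on $I_\phi$ through the operators $\cM(w,0)$. Each transposition acts by a scalar $\pm1$, because $\rho_\xi\times\rho_\xi$ is irreducible \cite{MW89}. So all sign changes belonging to the same self-dual $\xi$ act by the same involution $r_\xi$.

\begin{prop}\label{p:signs}
If $\xi_j$ is self-dual and $\xi_j\notin E_\phi$, then $r_{\xi_j}=-1$. For $J\subset E_\phi$, let $I_\phi^J$ be the subspace on which $r_\xi=-1$ for $\xi\in J$ and $r_\xi=1$ for $\xi\in E_\phi\smallsetminus J$. Then
\[
 I_\phi^J\cong\bigoplus_{J(\eta)=J}\pi_\eta.
\]
\end{prop}

\subsection{The stable trace formula}
Let $\phi$ be an $A$-parameter, and let $s_\phi\in S_{\phi_0}\subset S_\phi$ be the class of $-1\in\SL_2(\C)$. For $s\in S_\phi$, put
\[
 T_\phi(s)=\sum_\eta(\Delta^*\eta\cdot\tilde\epsilon_\phi)(s_\phi s)\tr\pi_\eta.
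\]
An ordered decomposition $\phi=\phi'\oplus\phi''$ into two parameters defines the class $s$ of $(1,-1)$. It also defines a stable character on a product of two split odd special orthogonal groups. By the definition of the packets in \cite{LiA}, the transfer of this character to $\Mp_{2n}(\A)$, multiplied by the root number of $\phi''$, is $\sum_\eta\Delta^*\eta(s_\phi s)\tr\pi_\eta$. Since transfer commutes with parabolic induction, \eqref{eq:eps} gives
\begin{equation}\label{eq:ind}
 T_{\xi\oplus\phi\oplus\xi^\vee}(s)=\rho_\xi\rtimes T_\phi(s)\qquad(s\in S_\phi,\ e(\xi)=0).
\end{equation}

Take the part of Li's stable trace formula \cite{LiS} with the Hecke eigenvalues of $\phi$, as in \cite[\S5]{LiA}. On the endoscopic side, insert Arthur's stable multiplicity formula and sign lemma \cite[Theorem 4.1.2, Lemma 4.4.1]{Ar}. On the spectral side, only $I_\phi$ contributes, by \cite{JS,MW89} and \cite[Theorem 1.1]{GI18}. The result is
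\begin{equation}\label{eq:stf}
 \frac1{|W|}\sum_{\substack{w\in W\\ \det(w-1)\ne0}}\frac{\tr(\cM(w,0)I_\phi)}{|\det(w-1)|}
 =\sum_{\phi=\phi'\oplus\phi''}\frac{\sigma(Z^0)}{|\pi_0(Z)|}\,T_\phi(s).
\end{equation}
Here $Z$ is the product of the centralizers of $\phi'$ and $\phi''$ in their dual groups. Arthur's constant $\sigma$ vanishes on groups with infinite center, and
\[
 \sigma(1)=1,\qquad\sigma(\SL_2)=-\tfrac18,\qquad\sigma(\SO_3)=-\tfrac14.
\]
For elliptic $\phi$, the identity \eqref{eq:stf} is Li's formula \eqref{eq:disc}. Combining this case with \eqref{eq:ind}, we get
\begin{equation}\label{eq:trI}
 \tr I_\phi=|S_{\phi_0}|^{-1}\sum_{s\in S_{\phi_0}}T_\phi(s).
\end{equation}

\subsection{Proof of Proposition \ref{p:signs}}
By induction in stages, we may assume that $\phi$ is an $A$-parameter. Then $I_\phi$ is unitary, and we may reorder the $\rho_j$ by intertwining operators.

For the first assertion, we may further assume that $\phi=\phi_0\oplus2\xi$. The left side of \eqref{eq:stf} is then $\frac14\tr(r_\xi I_\phi)$. If $\xi$ is orthogonal, both copies of $\xi$ lie in $\phi'$ or both lie in $\phi''$. Each $s\in S_{\phi_0}$ occurs twice, with $Z^0=\SL_2$. If $\xi$ is a summand of $\phi_0$, then $\sigma(Z^0)=0$ unless all three copies of $\xi$ lie on the same side. Each $s$ occurs once in this way, with $Z^0=\SO_3$. In both cases $|\pi_0(Z)|=|S_{\phi_0}|$, so the right side is $-\frac14\tr I_\phi$ by \eqref{eq:trI}. Hence $r_\xi=-1$.

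For the second assertion, take $K\subset E_\phi$, and put $r_K=\prod_{\xi\in K}r_\xi$ and $a_K=\prod_{\xi\in K}a_\xi$. Apply \eqref{eq:stf} to $\phi_K=\phi_0\oplus\bigoplus_{\xi\in K}2\xi$. The left side is $4^{-|K|}\tr(r_KI_{\phi_K})$. On the right side, $\sigma(Z^0)=0$ unless each $\xi\in K$ occurs once on each side. In that case $Z$ is finite of order $4^{|K|}|S_{\phi_0}|$. Inducing from $\phi_K$ to $\phi$ by \eqref{eq:ind}, we obtain
\[
 \tr(r_KI_\phi)=|S_{\phi_0}|^{-1}\sum_{s\in S_{\phi_0}}T_\phi(a_Ks)=\sum_{J(\eta)\subset E_\phi}(-1)^{|J(\eta)\cap K|}\tr\pi_\eta.
\]
Fourier inversion in $K$ and linear independence of characters finish the proof. \qed

\section{Structure of $\cA_\phi$}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}(1)}
The decomposition of $\soc\cA(\Mp_{2n})$ follows from Proposition \ref{p:hecke} and Lemma \ref{l:open}.

By Proposition \ref{p:signs}, $W$ acts on $I_\phi^J$ by a character $\chi_J$. Let $p_J\in\cO$ be the product of the linear forms defining the reflections on which $\chi_J$ is $-1$. The $\chi_J$-isotypic part of $\cO$ is $p_J\cO^W$, so $\chi_J$ occurs in $\cH$ exactly once, in degree $\deg p_J$. We have
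\begin{equation}\label{eq:pJ}
 p_J=p_\emptyset\prod_{j:\ \xi_j\in J}\lambda_j.
\end{equation}
Filter $(I_\phi\otimes\cH)^W$ by degree. The associated graded representation is $\bigoplus_JI_\phi^J$, with $I_\phi^J$ in degree $\deg p_J$. By \eqref{eq:pJ}, the lowest piece is $I_\phi^\emptyset$, so it is a subrepresentation. Proposition \ref{p:hecke} now gives
\[
 \dim\Hom(\pi,I_\phi^\emptyset)\le\dim\Hom(\pi,\cA_\phi)\le\dim\Hom(\pi,I_\phi)
\]
for every irreducible $\pi$. Together with Proposition \ref{p:signs}, this proves (1). \qed

\subsection{A local criterion}
Suppose that $\pi$ is irreducible and $\dim\Hom(\pi,I_\phi)=1$. Then $\pi\subset I_\phi^J$ for a unique $J$. There is also a unique irreducible $\pi_0\subset L^2_{\phi_0}$ such that $\pi_v$ embeds in $I_v=\rho_{1,v}\times\dots\times\rho_{l,v}\rtimes\pi_{0,v}$ for all $v$, and these embeddings are unique up to scalars. Let $I_v(\lambda)$ be the family obtained by twisting $\rho_{j,v}$ by $|\det|^{\lambda_j}$. It defines a representation $I_v\otimes\cP$ as in the global case. Put
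\[
 \fb(\pi_v)=\operatorname{Ann}_\cO\Hom(\pi_v,I_v\otimes\cP).
\]

\begin{prop}\label{p:criterion}
The ideal $\sum_v\fb(\pi_v)$ contains $\fj$. The representation $\pi$ occurs in $\cA(\Mp_{2n})$ if and only if $p_J\notin\sum_v\fb(\pi_v)$.
\end{prop}

\begin{proof}
Put $U=\Hom(\pi,I_\phi\otimes\cP)$, and let $\fb$ be its annihilator. We saw in the proof of Proposition \ref{p:hecke} that $\fb\supset\fj$. The $\cO$-socle of $U$ is the line $\Hom(\pi,I_\phi)$, on which $W$ acts by $\chi_J$. So the dual of $U$ is cyclic, and it is isomorphic to $(\cO/\fb)\otimes\chi_J$. Hence $U^W\ne0$ if and only if $p_J\notin\fb$.

Let $\fc$ be a proper ideal of finite codimension. By duality, $\fc\supset\fb$ if and only if the embedding of $\pi$ lifts to an equivariant map into the family $\bigotimes_vI_v(\lambda)$ taken modulo $\fc$. The same holds for $\fb(\pi_v)$ and $I_v(\lambda)$. A global lift gives a lift at $v$, by fixing a vector and a linear form away from $v$. Conversely, local lifts can be normalized on the unramified vectors and then tensored. So $\fb=\sum_v\fb(\pi_v)$.
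\end{proof}

\section{Tempered parameters}\label{s:temp}

Let $\phi$ be tempered. Then $I_\phi$ is the sum of the distinct irreducible representations $\pi_\eta$ with $J(\eta)\subset E_\phi$. So Proposition \ref{p:criterion} applies to each of them, and we need to compute the local ideals.

\subsection{Local ideals}
Let $\varsigma$ be an irreducible symplectic constituent of $\phi_v$ that does not occur in $\phi_{0,v}$. Put $g_\varsigma=\prod_j\lambda_j^{m_j}$, where $m_j$ is the multiplicity of $\varsigma$ in $\xi_{j,v}$.

\begin{lem}\label{l:ideal}
The ideal $\fb(\pi_v)+\fj$ is generated by $\fj$ and the $g_\varsigma$.
\end{lem}

\begin{proof}
Decompose each $\xi_{j,v}$ into irreducible constituents, and pair off as many constituents of $\phi_{0,v}$ as possible. This gives $\phi_v=\phi'\oplus\bigoplus_{i=1}^t(\delta_i\oplus\delta_i^\vee)$, where $\phi'$ is discrete and $|e(\delta_i)|<\frac12$. Regard the $\delta_i$ as essentially square-integrable representations. For a suitable discrete series $\pi'$ with parameter $\phi'$, the family $I_v(\lambda)$ is a direct summand of a restriction of
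\[
 \bI(\mu)=\delta_1|\cdot|^{\mu_1}\times\dots\times\delta_t|\cdot|^{\mu_t}\rtimes\pi'.
\]
The restriction is given by $\mu_i=\lambda_j$ if $\delta_i$ comes from $\xi_{j,v}$, and $\mu_i=0$ otherwise.

Let $W'$ be the stabilizer of the inducing datum of $\bI(0)$. For each symplectic $\varsigma$ that occurs among the $\delta_i$ but not in $\phi'$, put $q_\varsigma=\prod_{\delta_i=\varsigma}\mu_i$. Let $W^0\subset W'$ be the subgroup fixing all $q_\varsigma$. We use the following facts about $L$-packets and $R$-groups \cite[\S5]{GI18}, \cite{Luo,LiII}.
\begin{itemize}
\item The representation $\bI(0)$ is a direct sum of distinct members of the $L$-packet of $\phi_v$.
\item The normalized intertwining operators are holomorphic and invertible at $\mu=0$, since each rank one induction is irreducible or unitary.
\item The group $W^0$ acts on $\bI(0)$ by scalars. The ratios of the actions of $W'$ on the various constituents to its action on a fixed one are all the characters of $W'/W^0$.
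\end{itemize}

Normalize the operators for $W^0$ to be the identity at $\mu=0$. They define a semilinear action of $W^0$ on the formal family $\bI(\mu)$. Averaging constant sections gives a basis of invariant sections. In this basis, the matrix entries of the representation are $W^0$-invariant power series. So the family is constant modulo the $W^0$-invariants vanishing at $0$. These invariants are generated by $W'$-invariants and the $q_\varsigma$. The former restrict to elements of $\fj$. The restriction of $q_\varsigma$ is $0$ if $\varsigma$ occurs in $\phi_{0,v}$, and it is $g_\varsigma$ otherwise. This proves one inclusion.

For the other, we show that $q_\varsigma$ kills every homomorphism $u:\pi_v\to\bI(0)\otimes\cP'$, where $\cP'$ is the space of polynomials dual to $\C[[\mu]]$. Suppose first that all $\delta_i$ are unitary. Choose a constituent $\pi_v'$ such that the ratio of the actions of $W'$ on $\pi'_v$ and $\pi_v$ is the character of $q_\varsigma$. Let $B$ be a nonzero $K$-finite operator from $\pi_v$ to $\pi'_v$, extended by zero to $\bI(0)$. Averaging $q_\varsigma(\mu)B$ over $W'$ gives an invariant family $q_\varsigma(\mu)B(\mu)$ with $B(0)=B$.

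The Fourier transform maps the Schwartz algebra onto the smooth rapidly decreasing families that commute with the intertwining operators \cite{Ar75,LiII}. So some Schwartz function acts on $\bI(\mu)$ by $q_\varsigma(\mu)B(\mu)$ for imaginary $\mu$ near $0$. It kills $\pi_v$, and hence $B(\mu)$ kills the image of $q_\varsigma u$. If $q_\varsigma u\ne0$, a coefficient of top degree is an embedding $\pi_v\to\bI(0)$ whose image is killed by $B$. This is impossible.

In general, we use intertwining operators to write $\bI(0)\otimes\cP'=\operatorname{Ind}_Q Y$, where the constituents of $Y$ are tempered up to one strictly antidominant twist. Let $Y_1\subset Y$ be the span of the values of $u(\pi_v)$ at the identity. It has finite length. By Langlands' asymptotic formula for matrix coefficients \cite[IV.4, XI.2]{BW}, a subrepresentation of $\operatorname{Ind}_QY_1$ whose values span $Y_1$ contains the image of the convergent intertwining integral from the opposite parabolic subgroup. So $u(\pi_v)$ meets $\operatorname{Ind}_QY_2$ for every irreducible $Y_2\subset Y_1$. Hence $Y_1$ is irreducible. The unitary case, applied to the metaplectic factor of the Levi subgroup, shows that $q_\varsigma$ kills $Y_1$. So $q_\varsigma u=0$.
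\end{proof}

\subsection{Proof of Theorem \ref{t:main}(2)}
Let $J=J(\eta)\subset E_\phi$. By Proposition \ref{p:criterion} and Lemma \ref{l:ideal}, $\pi_\eta$ fails to occur in $\cA_\phi$ exactly when $p_J$ lies in the ideal generated by $\fj$ and the $g_\varsigma$ for all places. Each $g_\varsigma$ transforms by a character of $W$. Projecting onto the isotypic part $p_J\cO^W$, we see that $p_J$ lies in this ideal exactly when some $g_\varsigma$ divides $p_J$.

The polynomial $p_J$ is squarefree. By Proposition \ref{p:signs}, it is divisible by $\lambda_j$ exactly when $\xi_j$ belongs to $J$, is orthogonal, or is a summand of $\phi_0$. In the second case the exponent $m_j$ of $\lambda_j$ in $g_\varsigma$ is even, and in the third it is zero. So $g_\varsigma$ divides $p_J$ if and only if $m_j\le1$ for $\xi_j\in J$ and $m_j=0$ for all other $j$. Such a $\varsigma$ exists precisely when $J$ is obstructed. \qed

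\section{The group $\Mp_4$}\label{s:rank2}

In this section $n=2$, and we prove Theorem \ref{t:main}(3).

\subsection{Multiplicity one}
By \S\ref{s:proof}, it suffices to show that $\dim\Hom(\pi,I_\phi)\le1$. For elliptic $\phi$, this is \cite[Theorem 2.1]{GI21}. Otherwise $\dim\phi_0\le2$. By \cite{W80,W91}, the space $L^2_{\phi_0}$ is multiplicity-free, and the members of each local packet have distinct central characters. So $\pi$ determines $\pi_0$.

At each place, $\rho_{1,v}\times\dots\times\rho_{l,v}\rtimes\pi_{0,v}$ is one of the representations in Lemma \ref{l:socle} below. Indeed, if it is a principal series, we can make its exponent dominant by the two moves used in Lemma \ref{l:unram}. We exchange two characters whose exponents differ by less than $1$, or we invert the last character when its exponent lies in $(-\frac12,0)$. Note that at a complex place, both Weil representations of $\Mp_2$ are irreducible principal series. Lemma \ref{l:socle} now gives the bound.

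\subsection{Parameters with $E_\phi\ne\emptyset$}
There are two such families, and in both $E_\phi$ has one element.

First let $\phi=2(\tau\boxtimes S_1)$, where $\tau$ is a cuspidal representation of $\mathrm{PGL}_2(\A)$. The set $E_\phi$ is obstructed if and only if some $\tau_v$ is square-integrable. In that case Theorem \ref{t:main}(2) gives \eqref{eq:main}. Otherwise all $S_{\phi_v}$ are trivial, and $\cA_\phi\cong\tau\rtimes1$ is irreducible. The generator of $S_\phi$ is sent by $\tilde\epsilon_\phi$ to $\epsilon(\frac12,\tau)$. So \eqref{eq:main} fails exactly when this root number is $-1$.

Next let $\phi=2(\chi\boxtimes S_2)$ with $\chi^2=1$, and let $v$ be a finite place. Then $I_v=\chi_v\circ\det\rtimes1$ is the direct sum of the two members of the local packet \cite[Appendix C]{GI21}. By the geometric lemma, the inducing character occurs twice in the Jacquet module of $I_v$, hence once in that of $\pi_v$. By Frobenius reciprocity, $\Hom(\pi_v,I_v\otimes\cP)$ is one-dimensional, so $\fb(\pi_v)=(\lambda_1)$. Since $p_\emptyset=1$ and $p_{E_\phi}=\lambda_1$, Proposition \ref{p:criterion} gives \eqref{eq:main}. This finishes the proof of Theorem \ref{t:main}. \qed

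\appendix
\section{Socles of induced representations of $\Mp_4$}

In this appendix, $F$ is a local field of characteristic zero.

\begin{lem}\label{l:socle}
The following representations of $\Mp_4(F)$ have multiplicity-free socles:
\begin{enumerate}
\item[(a)] $\chi_1\times\chi_2\rtimes1$, where $e(\chi_1)\ge e(\chi_2)\ge0$;
\item[(b)] $\delta\rtimes1$, where $\delta$ is essentially square-integrable and $e(\delta)\ge0$;
\item[(c)] $\chi\circ\det\rtimes1$, where $e(\chi)\ge0$;
\item[(d)] $\chi\rtimes\pi_0$, where $F\ne\C$, $e(\chi)\ge0$, and $\pi_0$ is square-integrable or an even Weil representation.
\end{enumerate}
\end{lem}

\subsection{The nonarchimedean case}
By Hanzer--Mati\'c \cite{HM} (see \cite[Lemmas C.1, C.2]{GI21}), the representations (b) and (d) have at most two constituents, and these are inequivalent. By the same work, unitary principal series are irreducible.

If an irreducible representation occurs twice in the socle, Frobenius reciprocity shows that the inducing datum occurs at least four times in the Jacquet module. In (c), and in (a) with $e(\chi_1)>0$, the geometric lemma shows that it occurs at most twice.

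\subsection{The real case}
In (c), the $K$-types have multiplicity one. For the other cases, let $\pi$ be an irreducible subrepresentation of $\chi_1\times\chi_2\rtimes1$, where $\chi_i(x)=x^{s_i}$ for $x>0$. Assume that
\begin{equation}\label{eq:antidom}
 \text{none of $s_1$, $s_2$, $s_1+s_2$, $s_1-s_2$ is a negative integer.}
\end{equation}
Then evaluation at the identity generates an irreducible Verma module in the algebraic dual of $\pi$. So $\pi$ has maximal Gelfand--Kirillov dimension, and it is generic for some nondegenerate character \cite{GS}. The Whittaker functor is exact, and it is one-dimensional on principal series \cite{CHM}. Hence $\pi$ occurs only once. This settles (a).

In (b), the representation embeds in a principal series with $(s_1,s_2)=(s+a,s-a)$, where $\operatorname{Re}s\ge0$ and $2a$ is a positive integer. Condition \eqref{eq:antidom} holds unless $s_2$ is a negative integer. In that case $\chi_2\rtimes1$ is irreducible, so we can invert $\chi_2$, and then \eqref{eq:antidom} holds.

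In (d), the representation embeds in a principal series with $\operatorname{Re}s_1\ge0$ and $s_2\in\{-\frac12,\frac12,\frac32,\dots\}$. Condition \eqref{eq:antidom} holds unless $s_1\in\frac12+\Z$ and $0<s_1<s_2$. In that case $\chi\rtimes\pi_0$ is cohomologically induced, in the good range, from a genuine character of the cover of $\mathrm U(1)$ and a principal series of $\Mp_2(\R)$ \cite[Chapter XI]{KV}. The latter has two inequivalent constituents. Induction in the good range keeps them irreducible and inequivalent \cite[Chapter VIII]{KV}.

\subsection{The complex case}
Only (a) and (c) occur. In (c), the $K$-types again have multiplicity one. The representation (a) corresponds to a Verma module under the Bernstein--Gelfand equivalence \cite{BG}, so its socle is irreducible. \qed

\end{document}
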